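\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On point sets whose directions form a linear set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a vector space over a field of characteristic $p>0$, and let $D(A)$ be the set of directions determined by $A$. We prove that if $|D(A)|\le 1+\frac{p-1}{2p}|A|$, then $D(A)$ is the linear set defined by the $\F_p$-span of $A-A$. There is no restriction on the dimension, on the order of the field or on the size of $A$. The constant $\frac{p-1}{2p}$ cannot be replaced by any constant larger than $\frac12$.
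\end{abstract}

\section{Introduction}

Let $\F$ be a field, of characteristic $p>0$ unless we say otherwise, and let $V$ be a finite-dimensional vector space over $\F$. If $\F_q$ is a finite subfield of $\F$ and $U$ is a finite $\F_q$-subspace of $V$, then
\[
L_U=\{\la u\ra_{\F}\colon u\in U,\ u\neq 0\}
\]
is an \emph{$\F_q$-linear set} of \emph{rank} $\dim_{\F_q}U$. For $V=\F_{q^n}^2$, the linear sets of rank $n$ are said to have \emph{maximum rank}, since any larger rank gives the whole projective line. The role of linear sets in finite geometry is described in \cite{Polverino}.

The set of \emph{directions} determined by a finite set $A\subseteq V$ is
\[
D(A)=\{\la u-v\ra_{\F}\colon u,v\in A,\ u\neq v\}.
\]
Every translate of a subspace $U$ determines the directions $L_U$. Hence, asking which subspaces define a given linear set is the linear case of a more basic question: which point sets determine a given set of directions? The linear case was studied in \cite{CsMP}, and Pepe \cite{Pepe} solved it for linear sets of maximum rank of the projective line. Here we show that the general question reduces to the linear case as soon as the number of points is somewhat more than twice the number of directions.

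\medskip

Sets with so few directions are easy to produce. We have $|L_U|<|U|/(q-1)$, so for large $q$ even a sparse subset of $U$ has many more points than directions. The problem is to show that there are no other examples.

For sets of exactly $q$ points of $\AG(2,q)$ this is a classical result. R\'edei and Megyesi \cite{Redei} proved that $p$ non-collinear points of $\AG(2,p)$ determine at least $(p+3)/2$ directions. By the theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{Ball}, a set of $q$ points of $\AG(2,q)$ determining at most $1+q/2$ directions is a translate of an additive subgroup, apart from one case in even characteristic, recently settled by Sziklai \cite{Sziklai1}. Sets of $q^k$ points in higher dimension are treated in \cite{StormeSziklai}, and the related linearity conjecture for small planar blocking sets is the subject of \cite{Sziklai2}. All these results concern sets that are blocking sets, or become so when their directions are added.

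Much less is known for smaller sets. Sz\H{o}nyi \cite{Szonyi96} showed that a set of more than $q-\sqrt q/2$ points of $\AG(2,q)$ with fewer than $(q+1)/2$ directions extends to a set of $q$ points with the same directions. He also proved the bound $|D(A)|\geq(|A|+3)/2$ for non-collinear sets of at most $p$ points of $\AG(2,p)$ \cite{Szonyi99}. For $A\subseteq\AG(2,q)$ with $|A|<q$, Fancsali, Sziklai and Tak\'ats \cite{FST} bounded $|D(A)|$ in terms of powers of $p$ attached to $A$ and discussed the linearity of maximal sets; see also \cite{Dona}. To our knowledge, no theorem deduces linearity from the number of directions when $|A|$ is well below $q$.

\medskip

We prove two theorems. The first one is the main result.

\begin{theorem}\label{main}
Let $A$ be a finite subset of $V$, and let $U$ be the $\F_p$-subspace spanned by $A-A$. If
\begin{equation}\label{hyp}
|D(A)|\le 1+\frac{p-1}{2p}\,|A|,
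\end{equation}
then $D(A)=L_U$. In other words, $A$ lies in a translate of an additive subgroup which determines the same directions as $A$.
\end{theorem}

\begin{theorem}\label{fixed}
Let $\F$ be any field and let $A\subseteq V$ be a finite non-collinear set with $|D(A)|\le 1+|A|/2$. Then $\F$ has characteristic $p>0$ and $|D(A)|\equiv 1\pmod p$. If $\dim V=2$, then $D(A)$ is the set of fixed points of an inseparable rational self-map of the projective line over the algebraic closure of $\F$.
\end{theorem}

Megyesi's sets (Example \ref{megyesi}) determine $(|A|+3)/2$ directions and violate the conclusion of Theorem \ref{main}. So \eqref{hyp} is optimal up to the factor $1-1/p$. We have not been able to remove this factor. In particular, for sets of exactly $q$ points of $\AG(2,q)$ the classical theorem remains stronger.

One consequence is that, under \eqref{hyp}, Sz\H{o}nyi's extension theorem holds with $q/p$ in place of $q-\sqrt q/2$.

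\begin{corollary}\label{extension}
Let $A\subseteq \AG(2,q)$ satisfy \eqref{hyp} and $q/p<|A|\le q$. Then $A$ lies in a translate of an $\F_p$-subspace $U$ with $|U|=q$ and $L_U=D(A)$.
\end{corollary}

Here $L_U$ has maximum rank, so the possible subspaces $U$ for a given $D(A)$ are those studied in \cite{Pepe}. We also obtain applications to prime fields, to quotients of difference sets and to cliques.

\medskip

The proof starts from a vector field tangent to the lines dual to the points of $A$. Such vector fields are familiar for supersolvable line arrangements \cite{JambuTerao}. Bounding the number of invariant lines of a vector field by its inflection polynomial is also a known idea \cite{AGL,Pereira}, and the complex case of Theorem \ref{fixed} is the bound for supersolvable arrangements in \cite{AbeDimca}. Over $\F_q$, our polynomial $f$ below is essentially the remainder of $X^q$ modulo the R\'edei polynomial, as used in \cite{Szonyi99,FST}. The main new step is a count of the points of $A$ on the lines through one of them, which shows that $f$ is additive.

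Section 2 constructs $f$ and shows that it comes from a polynomial $P$ of much smaller degree. Section 3 bounds $|A|$ when $P$ is not additive. Section 4 contains the proofs of the theorems and their applications.

\section{The dual plane and the algebraic setting}

In Sections 2 and 3, $k$ is an algebraically closed field of characteristic $p\geq 0$ and $A\subseteq k^2$ is finite and not collinear. We put
\[
N=|A|,\qquad D=D(A),\qquad M=|D|\geq 3.
\]
After a linear change of coordinates, the points of $A$ have distinct first coordinates. We identify the direction $\la(1,d)\ra$ with its slope $d$, so that $D\subseteq k$.

Let $K=k(Y)$. A prime denotes the derivative with respect to $Y$. For an element of $K$, $\deg_Y$ is the degree of the numerator minus the degree of the denominator. For a point $u$, whose coordinates will always be written $(a,b)$, put
\[
\ell_u=b-aY\in K .
\]
Thus $X=\ell_u$ is the line dual to $u$, and for $u\neq v$ we have $\ell_u(d)=\ell_v(d)$ if and only if $u-v$ has slope $d$. Let $\Delta=\prod_{d\in D}(Y-d)$.

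By Lagrange interpolation, there is a unique $f=\sum_jf_jX^j\in K[X]$ of degree less than $N$ such that
\[
f(\ell_u)=a\qquad\text{for all }u\in A .
\]
Let $e=\deg_X f$.

\begin{lemma}\label{interp}
\begin{enumerate}[(i)]
\item Each $\Delta f_j$ is a polynomial, and each $d\in D$ is a pole of some $f_j$.
\item We have $\deg_Y f_j\le -j-1$ for $j\neq1$, and $\deg_Y(1+Yf_1)\le-1$.
\item We have $2\le e\le M-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d\in k$ and let $\cO$ be the local ring of the elements of $K$ that are regular at $d$. For each value $c$ taken by $\ell_u(d)$ on $A$, let $R_c$ be the product of the $X-\ell_u$ with $u\in A$ and $\ell_u(d)=c$. These monic polynomials are pairwise coprime modulo $Y-d$, hence pairwise comaximal in $\cO[X]$. By the Chinese Remainder Theorem, any prescribed residues modulo the $R_c$ are attained by a polynomial of $\cO[X]$ of degree less than $N$.

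If $d\notin D$, every $R_c$ is linear and we get $f\in\cO[X]$. Let $d\in D$. If $\ell_u(d)=c$, then $(Y-d)a=c-\ell_u$. So, prescribing the residues $c-X$, we get $(Y-d)f\in\cO[X]$. On the other hand $f\notin\cO[X]$, since otherwise two points of $A$ with the same value of $\ell_u(d)$ would have the same first coordinate.

(ii) Let $g=X+Yf$, so that $g(\ell_u)=b$. The polynomial $g(YX)$ has degree less than $N$ and takes constant values at the nodes $\ell_u/Y$. These nodes are regular at $Y=\infty$, where they take the distinct values $-a$. By Lagrange's formula, the coefficients of $g(YX)$ are regular at $\infty$. Hence the coefficient of $X^j$ in $g$ has $\deg_Y\le -j$, which is (ii).

(iii) If $e\le1$, then $a=f_0+f_1\cdot(b-aY)$ on $A$. Substituting for $Y$ an element of $k\setminus D$, we obtain the equation of a line containing $A$, a contradiction. So $e\geq2$, and $\Delta f_e$ is a non-zero polynomial of degree at most $M-e-1$.
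\end{proof}

Consider the derivation
\[
\theta=\partial_Y-f\,\partial_X
\]
of $K[X]$. Since $\ell_u'=-a=-f(\ell_u)$, we have
\begin{equation}\label{chain}
\big(g(\ell_u)\big)'=(\theta g)(\ell_u)\qquad\text{for all }g\in K[X],\ u\in A .
\end{equation}

From now until the end of Section 3 we assume that
\begin{equation}\label{half}
N\geq 2M-2 .
\end{equation}
By Lemma \ref{interp}, this gives $N\geq 2e$.

\begin{lemma}\label{small}
Let $g\in K[X]$ have degree less than $e$, and suppose that $\big(g(\ell_u)\big)'=0$ for all $u\in A$. Then $\partial_Xg=\partial_Yg=0$. In particular, if $p>0$, then $g$ is a $p$-th power in $K[X]$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $\theta g$ has $N$ roots, and its degree is at most $2e-2$. Hence $\partial_Yg=f\,\partial_Xg$. The left-hand side has degree less than $e$, so both sides vanish.
\end{proof}

\begin{proposition}\label{structure}
The characteristic $p$ is positive. Moreover, there are a power $s>1$ of $p$, a rational function $\psi=\delta_0/\delta$, with $\delta_0,\delta\in k[Y]$ coprime and $\deg\delta_0\le\deg\delta=m$, and a polynomial $P\in K[X]$, with the following properties.
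\begin{enumerate}[(i)]
\item $\psi'\neq0$, and $\delta_0^s-Y\delta^s$ is a non-zero constant multiple of $\Delta$. In particular, $M=sm+1$ and $\delta$ has no zero in $D$.
\item $f=(X-P^s)/(\psi^s-Y)$, and
\begin{equation}\label{twist}
P(\ell_u)=b^{1/s}-a^{1/s}\psi\qquad\text{for all }u\in A.
\end{equation}
\item $\delta P$ is a polynomial in $X$ and $Y$ of total degree at most $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{chain}, $\theta f$ has $N$ roots, and its degree is at most $2e-1$. Hence
\begin{equation}\label{burgers}
\theta f=0,\qquad\text{that is,}\qquad \partial_Yf=f\,\partial_Xf .
\end{equation}
Comparing degrees, we get $\partial_Xf=f_1$. Since $e\geq2$, it follows that $p>0$ and that $f_j=0$ unless $j=1$ or $p\mid j$. Equation \eqref{burgers} now reads
\begin{equation}\label{coeff}
f_j'=f_1f_j\qquad\text{for all }j .
\end{equation}
By Lemma \ref{interp}(ii), $f_1\neq0$ and $\deg_Yf_1=-1$. Put
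\[
\eta=Y+\frac1{f_1},\qquad G=X-\frac{f}{f_1}=\sum_{p\mid j}G_jX^j .
\]
By \eqref{coeff}, $\eta'=0$ and $G_j'=0$ for all $j$, so $\eta$ and $G$ are $p$-th powers. We have
\[
f=\frac{X-G}{\eta-Y},\qquad G(\ell_u)=b-a\eta\quad (u\in A),
\]
and Lemma \ref{interp}(ii) gives $\deg_Y\eta\le0$ and $\deg_YG_j\le-j$.

Each $d\in D$ is a simple pole of some $f_j$, hence a pole of $f_1=f_j'/f_j$. Therefore the poles of $f_1$ in $k$ are exactly the elements of $D$, and they are simple. They are the zeros of $\eta-Y$, so $\eta$ is not constant. Write $\eta=\psi^s$, where $s\geq p$ is a power of $p$ and $\psi'\neq0$, and write $\psi=\delta_0/\delta$ in lowest terms. Then $\deg\delta_0\le\deg\delta$, and the fraction $\eta-Y=(\delta_0^s-Y\delta^s)/\delta^s$ is in lowest terms. This proves (i).

Suppose that $G=g^t$, where $g\in K[X]$ and $t$ is a power of $p$ with $p\le t<s$. Then $\deg_X g=e/t<e$, and $g(\ell_u)=b^{1/t}-a^{1/t}\psi^{s/t}$ has derivative zero. By Lemma \ref{small}, $g$ is a $p$-th power. By induction $G=P^s$ for some $P\in K[X]$, which proves (ii).

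Finally, $\delta^sG_j=-(\delta_0^s-Y\delta^s)f_j$ for $p\mid j$. By (i) and Lemma \ref{interp}(i), this is a polynomial, and its degree is at most $sm-j$. So $(\delta P)^s$ is a polynomial of total degree at most $sm$, and (iii) follows.
\end{proof}

\section{Interpolating polynomials which are not additive}

We keep the notation of Proposition \ref{structure}. A polynomial of $K[X]$ is \emph{additive} if it is a linear combination of monomials $X^{p^i}$. In this section we bound $N$ when $P-P(0)$ is not additive. We first deal with the second derivative of $P$.

\begin{lemma}\label{second}
We have $\partial_XP\neq0$. If $\partial_X^2P\neq0$, then $N\le(2+1/s)(M-1)-2$.
\end{lemma}

\begin{proof}
Put $h=-\theta P/\psi'$. Differentiating \eqref{twist} and using \eqref{chain}, we get
\[
h(\ell_u)=a^{1/s}\qquad\text{for all }u\in A .
\]
Suppose that $\partial_XP=0$. Then $\deg_Xh\le e/s<e$. By Lemma \ref{small}, $h$ is the $p$-th power of a polynomial, which again has degree less than $e$ and takes values in $k$ at the $\ell_u$. Repeating the argument, we see that $h$ is a $p^i$-th power for every $i$. So $h\in k$. This is impossible, since the points of $A$ have distinct first coordinates.

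By \eqref{burgers},
\[
\theta h=-\frac{f^2\,\partial_X^2P-2f\,\partial_X\partial_YP+\partial_Y^2P}{\psi'}
+\frac{\psi''\,(\partial_YP-f\,\partial_XP)}{\psi'^2}.
\]
If $\partial_X^2P\neq0$, the degree of $f^2\,\partial_X^2P$ lies between $2e$ and $2e+e/s-2$, while all the other terms have degree less than $2e$. Hence $\theta h$ is non-zero, of degree at most $2e+e/s-2$. By \eqref{chain} it has $N$ roots, and $e\le M-1$.
\end{proof}

For the rest of the section, suppose that
\begin{equation}\label{case}
\partial_X^2P=0\quad\text{and}\quad P-P(0)\text{ is not additive.}
\end{equation}
Define the Hasse derivatives $P^{[j]}$ by $P(X+Z)=\sum_jP^{[j]}(X)Z^j$, and let
\[
J=\{j\geq1\colon P^{[j]}\neq0\}.
\]
By Lemma \ref{second} we have $1\in J$. By \eqref{case}, $J$ contains no $j$ with $1<j<p$, and it contains an element which is not a power of $p$. Let $j^*$ be the least such element.

Suppose that $j\in J$ and that each base $p$ digit of $i\geq1$ is at most the corresponding digit of $j$. By Lucas' theorem, $(P^{[i]})^{[j-i]}=\binom ji P^{[j]}\neq0$, so $i\in J$. It follows that $j^*$ is the sum of two powers of $p$, possibly equal, both lying in $J$.

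We now define a chain of subfields $F_0\supsetneq F_1\supsetneq\dots\supsetneq F_r$ of $k$, together with exponents $j_0,\dots,j_r\in J$. Let $F_0=\F_s$, and suppose that $F_i$ has been defined. Every $j\in J$ with $j<j^*$ is a power of $p$, so $\lambda\mapsto\lambda^j$ is an automorphism of $F_i$.
\begin{itemize}
\item If one of these automorphisms is non-trivial, let $j_i$ be the least corresponding $j$, and let $F_{i+1}$ be its fixed field in $F_i$.
\item If all of them are trivial, put $r=i$ and $j_r=j^*$.
\end{itemize}
For every $i\le r$ and every $\lambda\in F_i$ we then have
\begin{equation}\label{exponents}
\lambda^j=\lambda\quad\text{for }j\in J,\ j<j_i,\qquad\text{and}\qquad \lambda^{j_i}=\lambda^{t_i},
\end{equation}
where $t_r=2$ and, for $i<r$, $t_i$ is a power of $p$ with $p\le t_i\le|F_i|/p\le s/p^{i+1}$. Consequently
\begin{equation}\label{tsum}
\sum_{i=0}^r(t_i-1)\le\frac{s}{p-1}.
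\end{equation}
Indeed, the sum is $1$ if $r=0$, and it is at most $\sum_{i<r}t_i$ otherwise.

The polynomials $P^{[1]},P^{[j_0]},\dots,P^{[j_r]}$ are non-zero and have degree at most $m-1$ in $X$. Since $r+2\le 2s$, and $N\geq2sm$ by \eqref{half}, there is a point $u\in A$ such that $\ell_u$ is a root of none of them. Fix such a point and put
\[
c_j=P^{[j]}(\ell_u)\in K\qquad(j\geq1).
\]
By Proposition \ref{structure}, $\delta c_j$ is a polynomial of degree at most $m-1$, and $\delta$ has no zero in $D$. So every $c_j$ is regular on $D$. Writing $\ord_d$ for the order of vanishing at $d$, we have
\begin{equation}\label{budget}
\sum_{d\in D}\ord_dc_j\le m-1\qquad\text{for }j\in\{1,j_0,\dots,j_r\}.
\end{equation}

For $d\in D$, let $n_d$ be the number of points of $A\setminus\{u\}$ on the line through $u$ with slope $d$. The next lemma shows that each line with $n_d\geq2$ forces one of the functions in \eqref{budget} to vanish at $d$.

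\begin{lemma}\label{lines}
Let $d\in D$ and $n_d\geq2$. Then
\[
n_d-1\le\frac{ps}{p-1}\,\ord_dc_1\qquad\text{or}\qquad n_d-1\le(t_i-1)\,\ord_dc_{j_i}\ \text{ for some }i\le r .
\]
\end{lemma}

\begin{proof}
Choose $w\neq0$ with $u+w(1,d)\in A$, and let
\[
\Lambda=\{\lambda\in k\colon u+\lambda w(1,d)\in A\},
\]
so that $0,1\in\Lambda$ and $|\Lambda|=n_d+1$. Put $T=d-Y$. For $v=u+\lambda w(1,d)$ we have $\ell_v=\ell_u+\lambda wT$. Subtracting the equations \eqref{twist} for $v$ and $u$, we get
\[
\sum_{j\geq1}c_j\,(\lambda wT)^j=(\lambda w)^{1/s}\,(d^{1/s}-\psi)\qquad\text{for }\lambda\in\Lambda .
\]
Subtracting $\lambda^{1/s}$ times the same equation for $\lambda=1$, we obtain
\begin{equation}\label{key}
\sum_{j\geq1}c_j\,w^jT^j\,(\lambda^j-\lambda^{1/s})=0\qquad\text{for }\lambda\in\Lambda .
\end{equation}
We expand the $c_j$ as power series in $T$ and distinguish two cases.

\medskip
\emph{Case 1: $\Lambda\not\subseteq\F_s$.} Let $\nu=\ord_dc_1$. The coefficient of $T^{\nu+1}$ in \eqref{key} gives
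\[
\sum_{j=1}^{\nu+1}\gamma_j\,(\lambda^j-\lambda^{1/s})=0\qquad\text{for }\lambda\in\Lambda,
\]
where the $\gamma_j\in k$ do not depend on $\lambda$ and $\gamma_1\neq0$. The left-hand side is a non-zero polynomial in $\lambda^{1/s}$ of degree at most $s(\nu+1)$. Hence $n_d+1\le s(\nu+1)$.

Also, $\gamma_j=0$ for $1<j<p$, because such $j$ are not in $J$. If $\nu+1<p$, the equation is therefore $\lambda=\lambda^{1/s}$, contrary to $\Lambda\not\subseteq\F_s$. So $\nu\geq p-1$, and $n_d-1<s(\nu+1)\le ps\nu/(p-1)$.

\medskip
\emph{Case 2: $\Lambda\subseteq\F_s$.} Let $i\le r$ be the largest index with $\Lambda\subseteq F_i$, and let $\nu=\ord_dc_{j_i}$. For $\lambda\in\Lambda$ we have $\lambda^{1/s}=\lambda$. By \eqref{exponents}, all the terms of \eqref{key} with $j<j_i$ vanish, and $\lambda^{j_i+l}=\lambda^{t_i+l}$ for $l\geq0$. So the coefficient of $T^{j_i+\nu}$ in \eqref{key} gives
\[
\sum_{l=0}^{\nu}\gamma_l\,(\lambda^{t_i+l}-\lambda)=0\qquad\text{for }\lambda\in\Lambda,
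\]
where the $\gamma_l\in k$ do not depend on $\lambda$ and $\gamma_0\neq0$. Since $t_i\geq2$, the left-hand side is a non-zero polynomial in $\lambda$. Hence $n_d+1\le t_i+\nu$.

If $\nu=0$, then $\lambda^{t_i}=\lambda$ on $\Lambda$. For $i<r$ this means $\Lambda\subseteq F_{i+1}$, and for $i=r$ it means $\Lambda=\{0,1\}$. Both are excluded. So $\nu\geq1$, and $n_d-1\le t_i+\nu-2\le(t_i-1)\nu$.
\end{proof}

\begin{proposition}\label{additive}
Assume \eqref{half}. If $P-P(0)$ is not additive, then $N<\frac{2p}{p-1}(M-1)$.
\end{proposition}

\begin{proof}
If $\partial_X^2P\neq0$, this follows from Lemma \ref{second}, since $2+1/s<2p/(p-1)$. Otherwise \eqref{case} holds. By Lemma \ref{lines}, \eqref{budget} and \eqref{tsum},
\[
\sum_{d\colon n_d\geq2}(n_d-1)\le(m-1)\Big(\frac{ps}{p-1}+\frac{s}{p-1}\Big)=\frac{p+1}{p-1}\,(M-1-s).
\]
Since $N-1=\sum_{d\in D}n_d$, we get
\[
N\le1+M+\frac{p+1}{p-1}\,(M-1-s)=\frac{2p}{p-1}\,(M-1)+2-\frac{p+1}{p-1}\,s .
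\]
As $s\geq2$, the statement follows.
\end{proof}

\section{Proofs of the main theorems}

We first reduce to the plane. Let $k$ be the algebraic closure of $\F$ and let $S$ be a finite subset of $V$. Since $k$ is infinite, there is a linear map $\pi\colon V\otimes k\to k^2$ which is injective on each of the finitely many subspaces spanned by at most two vectors of $S$. Such a map sends the non-zero vectors of $S$ to non-zero vectors, and non-proportional vectors of $S$ to non-proportional vectors. If $A-A\subseteq S$, then
\[
|\pi(A)|=|A|\qquad\text{and}\qquad|D(\pi(A))|=|D(A)| .
\]

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $S=A-A$. The set $\pi(A)$ is not collinear and satisfies \eqref{half}. By Proposition \ref{structure}, we have $p>0$ and $|D(A)|=sm+1$. If $\dim V=2$, then $\pi$ is an isomorphism. In the coordinates of Section 2, the map $\psi^s$ does not fix $\infty$, and its fixed points in $k$ are the roots of $\Delta$.
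\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is clear if $A$ is collinear, so assume that it is not. Take $S=U$, which is finite. Then $\pi$ induces a bijection from $L_U$ to $L_{\pi(U)}$ which sends $D(A)$ onto $D(\pi(A))$. So we may assume that $A\subseteq k^2$. After a translation we may also assume that $0\in A$. We use the notation of Section 2.

Condition \eqref{hyp} says that $N\geq\frac{2p}{p-1}(M-1)$, and in particular \eqref{half} holds. By \eqref{twist} we have $P(0)=0$, so $P$ is additive by Proposition \ref{additive}. Then $f=(X-P^s)/(\psi^s-Y)$ is additive too. Hence
\[
W=\{u=(a,b)\in k^2\colon f(\ell_u)=a\}
\]
is an additive group. It contains $A$, and therefore $U$.

We claim that every non-zero $u=(a,b)\in W$ has its direction in $D$. Suppose that $a=0$. Then $b=b+Yf(b)$. By Lemma \ref{interp}(ii) and $f_0=0$, all the coefficients of $X+Yf$ vanish at $Y=\infty$, so $b=0$, a contradiction. Hence $a\neq0$. Let $d=b/a$, so that $\ell_u(d)=0$. If $d\notin D$, then the $f_j$ are regular at $d$ by Lemma \ref{interp}(i). Evaluating $f(\ell_u)=a$ at $Y=d$, we get $a=0$, again a contradiction. This proves the claim.

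It follows that $L_U\subseteq D$. The opposite inclusion holds because $A-A\subseteq U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extension}]
Let $U$ be as in Theorem \ref{main}. Its order is a power of $p$ and $|U|\geq|A|>q/p$, so $|U|\geq q$. If $|U|>q$, then $U$ meets every one-dimensional $\F_q$-subspace of $\F_q^2$ non-trivially. This gives $|D(A)|=q+1$, contrary to \eqref{hyp}.
\end{proof}

We give three further applications. For $\F=\F_p$, Theorem \ref{main} is a version of the bound of R\'edei, Megyesi and Sz\H{o}nyi that is valid in every dimension and for sets of every size.

\begin{corollary}
A subset $A$ of $\F_p^r$ determines either all the directions of its affine span, or more than $1+\frac{p-1}{2p}|A|$ directions.
\end{corollary}

The second application describes the large sets which are maximal with respect to their directions. In the plane, these are the large maximal cliques of the collinearity graph of a Desarguesian net.

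\begin{corollary}
Let $D$ be a set of points of $\PG(r-1,q)$, and let $A\subseteq\F_q^r$ be maximal with the property that $D(A)\subseteq D$. If $|A|\geq\frac{2p}{p-1}(|D|-1)$, then $A$ is a translate of an $\F_p$-subspace.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the translate of $U$ containing $A$ has the same directions as $A$. By maximality, it equals $A$.
\end{proof}

The third application concerns Cartesian products, whose directions were studied in \cite{DSW} for prime fields and in \cite{Yip} for general finite fields. For a finite set $C\subseteq\F$ with $|C|\geq2$, let
\[
Q(C)=\Big\{\frac{x-x'}{y-y'}\colon x,x',y,y'\in C,\ y\neq y'\Big\},
\]
and let $\widetilde C$ be the $\F_p$-span of $C-C$.

\begin{corollary}
Either $|Q(C)|>\frac{p-1}{2p}|C|^2$ or $Q(C)=Q(\widetilde C)$. In particular, if $H$ is a finite subgroup of $\F^*$ with $C-C\subseteq H\cup\{0\}$ and $|C|^2\geq\frac{2p}{p-1}(|H|+1)$, then $\widetilde C\subseteq H\cup\{0\}$.
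\end{corollary}

\begin{proof}
The set $C\times C$ determines the vertical direction and the slopes in $Q(C)$, and its differences span $\widetilde C\times\widetilde C$. So the first statement follows from Theorem \ref{main}. Under the hypotheses of the second one, $Q(C)\subseteq H\cup\{0\}$, and hence $Q(\widetilde C)=Q(C)\subseteq H\cup\{0\}$. Since $\widetilde C$ contains an element of $H$, we get $\widetilde C\subseteq H\cup\{0\}$.
\end{proof}

Thus every maximal clique of at least this size in a generalized Paley graph is a translate of a subspace. We end with the example which limits both theorems.

\begin{example}[Megyesi, see \cite{Redei}]\label{megyesi}
Let $H$ be a finite subgroup of $\F^*$ such that $H\cup\{0\}$ is not a field, and let
\[
A=\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times H).
\]
The slopes determined by $A$ are $0$, $\infty$ and the elements of $-H$. Hence $|D(A)|=|H|+2=(|A|+3)/2$. The differences of $A$ span $U=E^2$, where $E=\F_p(H)$, and $|L_U|=|E|+1>|D(A)|$. Over $\overline{\F}_p$ the group $H$ can be taken arbitrarily large, so no constant larger than $1/2$ works in \eqref{hyp}. Choosing $|H|\not\equiv-1\pmod p$ shows that the hypothesis of Theorem \ref{fixed} is sharp.
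\end{example}

It remains open whether the conclusion of Theorem \ref{main} holds whenever $|D(A)|\le1+|A|/2$.

\begin{thebibliography}{99}

\bibitem{AbeDimca} T. Abe, A. Dimca, On complex supersolvable line arrangements, \emph{J. Algebra} 552 (2020), 38--51.

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum, J. Llibre, On the number of invariant straight lines for polynomial differential systems, \emph{Pacific J. Math.} 184 (1998), 207--230.

\bibitem{Ball} S. Ball, The number of directions determined by a function over a finite field, \emph{J. Combin. Theory Ser. A} 104 (2003), 341--350.

\bibitem{BBBSS} A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme, T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, \emph{J. Combin. Theory Ser. A} 86 (1999), 187--196.

\bibitem{CsMP} B. Csajb\'ok, G. Marino, O. Polverino, Classes and equivalence of linear sets in $\PG(1,q^n)$, \emph{J. Combin. Theory Ser. A} 157 (2018), 402--426.

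\bibitem{DSW} D. Di Benedetto, J. Solymosi, E. P. White, On the directions determined by a Cartesian product in an affine Galois plane, \emph{Combinatorica} 41 (2021), 755--763.

\bibitem{Dona} D. Dona, Number of directions determined by a set in $\F_q^2$ and growth in $\mathrm{Aff}(\F_q)$, \emph{Discrete Comput. Geom.} 66 (2021), 1415--1428.

\bibitem{FST} Sz. L. Fancsali, P. Sziklai, M. Tak\'ats, The number of directions determined by less than $q$ points, \emph{J. Algebraic Combin.} 37 (2013), 27--37.

\bibitem{JambuTerao} M. Jambu, H. Terao, Free arrangements of hyperplanes and supersolvable lattices, \emph{Adv. Math.} 52 (1984), 248--258.

\bibitem{Pepe} V. Pepe, On subspaces defining linear sets of maximum rank, arXiv preprint (2024).

\bibitem{Pereira} J. V. Pereira, Vector fields, invariant varieties and linear systems, \emph{Ann. Inst. Fourier} 51 (2001), 1385--1405.

\bibitem{Polverino} O. Polverino, Linear sets in finite projective spaces, \emph{Discrete Math.} 310 (2010), 3096--3107.

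\bibitem{Redei} L. R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern}, Birkh\"auser, Basel, 1970.

\bibitem{StormeSziklai} L. Storme, P. Sziklai, Linear point sets and R\'edei type $k$-blocking sets in $\PG(n,q)$, \emph{J. Algebraic Combin.} 14 (2001), 221--228.

\bibitem{Sziklai1} P. Sziklai, Functions determining few direction: the final missing case, arXiv:2610.28002.

\bibitem{Sziklai2} P. Sziklai, The linearity conjecture, arXiv:2610.30503.

\bibitem{Szonyi96} T. Sz\H{o}nyi, On the number of directions determined by a set of points in an affine Galois plane, \emph{J. Combin. Theory Ser. A} 74 (1996),141--146.

\bibitem{Szonyi99} T. Sz\H{o}nyi, Around R\'edei's theorem, \emph{Discrete Math.} 208/209 (1999), 557--575.

\bibitem{Yip} C. H. Yip, On the directions determined by Cartesian products and the clique number of generalized Paley graphs, \emph{Integers} 21 (2021), A51.

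\end{thebibliography}

\end{document}
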